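\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Hy{\mathbb{H}}
\def\B{\mathbb{B}}
\def\A{\mathcal{A}}
\def\Ha{\mathcal{H}}
\def\Co{\mathbf{C}}
\def\n{\mathbf{n}}
\def\J{J_{\lambda,\Co}}
\def\eps{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\tr}{tr}

\title[Capillary energy in hyperbolic space]{The capillary isoperimetric inequality outside static convex sets in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the capillary isoperimetric inequality of Fusco, Julin, Morini and Pratelli to hyperbolic space. Outside a static convex obstacle, a drop has at least the energy of an umbilical cap of the same volume resting on a hyperplane, and only such caps give equality. The result holds in every dimension, for every volume and for every contact angle $\theta\in(0,\pi)$. It applies to all horoconvex sets, wedges and convex cones, and its limit at small scales is the Euclidean inequality outside an arbitrary convex set.
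\end{abstract}

\maketitle

\section{Introduction}

Let $\Hy^N$, $N\ge2$, be the hyperbolic space of curvature $-1$. We write $|\cdot|$ for its volume and $\A$ for its $(N-1)$-dimensional Hausdorff measure. Given a closed convex set $\Co\subset\Hy^N$ with nonempty interior and $\lambda\in(-1,1)$, the capillary energy of a set of finite perimeter $E\subset\Hy^N\setminus\Co$ is
\[
\J(E):=\A(\pa^*E\setminus\Co)-\lambda\,\A(\pa^*E\cap\Co),
\]
where $\pa^*E$ is the reduced boundary, see \cite{Maggi}. By Young's law, regular minimizers of given volume meet $\pa\Co$ at the angle $\theta=\arccos\lambda$.

In Euclidean space, Fusco, Julin, Morini and Pratelli \cite{FJMP} proved that no convex obstacle allows a lower energy than a half-space. Denote the coordinates of $\R^N$ by $\xi_0,\dots,\xi_{N-1}$ and set
\[
B^\lambda:=\{\xi\in\R^N:\ |\xi|<1,\ \xi_1>\lambda\}.
\]
Their theorem says that, with all quantities Euclidean,
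\begin{equation}\label{eq:eucl}
\J(E)\ge N\,\mathcal L^N(B^\lambda)^{1/N}\,\mathcal L^N(E)^{(N-1)/N},
\end{equation}
with equality only for spherical caps on a flat part of $\pa\Co$. The case $\lambda=0$ is due to Choe, Ghomi and Ritor\'e \cite{CGR}. Anisotropic and functional versions of \eqref{eq:eucl}, all in $\R^N$, are studied in \cite{CQZ,CL,Aniso}.

In curved spaces and for $\lambda=0$, Choe and Ritor\'e \cite{CR} proved the sharp comparison in three-dimensional Cartan--Hadamard manifolds, and Choe \cite{Choe} obtained the Euclidean bound in dimension four. The recent proofs of the Cartan--Hadamard conjecture \cite{CGW,OAI} concern the problem without an obstacle. For $\lambda\ne0$ we know of no earlier counterpart of \eqref{eq:eucl} in a curved space. Here we prove one in $\Hy^N$, with the optimal profile.

To describe the obstacles, fix $o\in\Hy^N$, let $(r,\omega)$ be polar coordinates at $o$, and consider the global chart
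\[
z=(\sinh r)\,\omega:\Hy^N\to\R^N .
\]

\begin{definition}\label{def:static}
A closed set $\Co\subset\Hy^N$ is \emph{static convex} if there is a point $o\in\Co$ for which $z(\Co)$ is a convex subset of $\R^N$.
\end{definition}

For a smooth boundary this corresponds to the condition $\mathrm{II}\ge(\pa_\nu\log\cosh r)\,g$, which was introduced in \cite{BW} and studied in $\Hy^N$ in \cite{HL}. Note that we require $o\in\Co$ and assume no regularity. Static convex sets are geodesically convex. They include:
\begin{itemize}
\item all horoconvex sets, that is, intersections of horoballs, since for any $o$ a horoball has the form $\{\sqrt{1+|z|^2}-z\cdot a\le c\}$;
\item all convex cones, in particular half-spaces, wedges and polyhedral corners, with $o$ a vertex;
\item tubular neighborhoods of totally geodesic subspaces, with $o$ on the subspace.
\end{itemize}
The Euclidean analogue of the chart is $z=r\omega$, so in $\R^N$ the definition gives all closed convex sets.

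We describe the optimal drops in the upper half-space model $\{x\in\R^N:x_0>0\}$, with metric $x_0^{-2}|dx|^2$. There $\mathbf H:=\{x_1\le\lambda\}$ is a half-space with totally geodesic boundary. Put $k_\lambda:=1$ if $\lambda\le0$ and $k_\lambda:=\sqrt{1-\lambda^2}$ if $\lambda>0$. For every $m>0$ there is a unique $k=k(m)>k_\lambda$ such that
\[
B^\lambda[m]:=B^\lambda+ke_0
\]
has hyperbolic volume $m$, see Lemma~\ref{lem:profile}. The free boundary of this cap meets $\pa\mathbf H$ at the angle $\theta$. It lies on a geodesic sphere if $k>1$, on a horosphere if $k=1$, and on an equidistant hypersurface if $k<1$.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $\lambda\in(-1,1)$, and let $\Co\subset\Hy^N$ be a static convex set with nonempty interior. Every set of finite perimeter $E\subset\Hy^N\setminus\Co$ with $|E|=m\in(0,\infty)$ satisfies
\begin{equation}\label{eq:main}
\J(E)\ge J_{\lambda,\mathbf H}(B^\lambda[m]).
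\end{equation}
Equality holds if and only if, up to a null set, $E$ is the image of $B^\lambda[m]$ under an isometry of $\Hy^N$ which takes the flat face of the cap into $\pa\Co$.
\end{theorem}

Inequality \eqref{eq:eucl} follows from \eqref{eq:main} by scaling, see Remark~\ref{rem:eucl}. Since no result of \cite{FJMP} is used, this also gives a new proof of \eqref{eq:eucl}. One would like to have \eqref{eq:main} for every geodesically convex obstacle, and in every Cartan--Hadamard manifold of curvature at most $-1$. We prove neither of these statements. Remark~\ref{rem:open} explains where static convexity is needed.

\subsection{Overview of the proof}

The proof in \cite{FJMP} applies the ABP method to a Neumann problem in the drop. We instead cut the drop into pieces and transport each piece separately.

The cutting is easiest to explain in $\R^N$. Let $\Co$ be a polytope with outer normals $\nu_1,\dots,\nu_l$ and let $\mathcal L^N(E)=\mathcal L^N(B^\lambda)$. Remove from $E$ the part $E_1$ beyond the plane of the first facet, then from the remainder the part $E_2$ beyond the plane of the second facet, and so on. At the same time remove from the unit ball pieces $K_1,K_2,\dots$ of the same volumes, using parallel planes $\{\xi\cdot\nu_j=s_j\}$. The total volume removed is that of $B^\lambda$, so $s_j\ge\lambda$ for all $j$. Now add the Wulff inequalities for the pairs $(E_j,K_j)$. The terms on the interior cuts cancel, and \eqref{eq:eucl} follows. Cutting two sets by parallel planes is an idea from the proof of the Brunn--Minkowski inequality by Hadwiger and Ohmann \cite{HO}.

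In $\Hy^N$ we need a substitute for the Wulff inequality. We realize $\Hy^N$ as a hemisphere in $\R^{N+1}$, where static convex sets are intersections of regions bounded by great spheres. We then transport the hyperbolic volume to a measure on the unit ball of $\R^{N+1}$ with density proportional to $(k+\xi_0)^{-N}(1-|\xi|^2)^{-1/2}$. This gives Proposition~\ref{prop:wulff}. The argument descends from Gromov's proof of the isoperimetric inequality \cite{MS} and from its versions for submanifolds by Castillon \cite{Cas}, Brendle \cite{Bre}, and Brendle and Eichmair \cite{BE}. In particular, the use of a radial density whose integrals over normal fibers are controlled comes from \cite{Bre,BE}. The factor $(k+\xi_0)^{-N}$ accounts for the curvature.

This factor is singular inside the ball when $k<1$, which happens for large drops if $\lambda>0$. We therefore truncate it, and in Section~\ref{sec:geo} we cut the drop into thin slabs so that the resulting error is small. Section~\ref{sec:proof} contains the passage from polytopes to general obstacles and the equality case.

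\section{Preliminary results}

\subsection{Models and caps}

We use coordinates $x_0,\dots,x_N$ in $\R^{N+1}$ and two models of $\Hy^N$,
\[
M_0:=\{x_N=0,\ x_0>0\},\qquad M_1:=\{|x|=1,\ x_0>0\},
\]
both with the metric induced by $x_0^{-2}|dx|^2$. The volume and area measures are $dV=x_0^{-N}d\Ha^N$ and $d\A=x_0^{1-N}d\Ha^{N-1}$. Gradients, Hessians and unit normals always refer to the metric induced by $|dx|^2$, while ``bounded'' refers to the hyperbolic metric. For $\sigma\in\{0,1\}$ we denote by $\n$ the unit normal of $M_\sigma$, so that $\n=e_N$ on $M_0$ and $\n(x)=x$ on $M_1$. In both cases
\begin{equation}\label{eq:n}
d\n=\sigma\,\mathrm{Id},\qquad \n(x)\cdot e_0=\sigma x_0 .
\end{equation}

In $M_1$ we take $o=e_0$, and then $z=(x_1,\dots,x_N)/x_0$. For a unit vector $a\perp e_0$ and $b\ge0$ we have
\begin{equation}\label{eq:nu}
x\cdot\nu(a,b)=\frac{x_0\,(z\cdot a-b)}{\sqrt{1+b^2}},\qquad\text{where }\ \nu(a,b):=\frac{a-be_0}{\sqrt{1+b^2}} .
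\end{equation}
Thus $\{z\cdot a=b\}$ lies on a great sphere. Its unit normal in $M_1$ is the constant vector $\nu(a,b)$, and $\nu(a,b)\cdot e_0\le0$.

We write $I_\lambda(m):=J_{\lambda,\mathbf H}(B^\lambda[m])$ and
\[
f_m(k):=(N-1)km+\int_{B^\lambda}(k+\xi_0)^{1-N}d\xi,\qquad k>k_\lambda .
\]

\begin{lemma}\label{lem:profile}
For $m>0$ the equation $\int_{B^\lambda}(k+\xi_0)^{-N}d\xi=m$ has a unique solution $k(m)>k_\lambda$, which depends continuously on $m$. It is the unique minimizer of $f_m$, and $I_\lambda(m)=\min f_m$. Moreover $I_\lambda(m)$ is concave in $m$, strictly decreasing in $\lambda$, and
\begin{equation}\label{eq:small}
\lim_{m\to0}m^{-(N-1)/N}I_\lambda(m)=N\mathcal L^N(B^\lambda)^{1/N}.
\end{equation}
\end{lemma}

\begin{proof}
The integral is continuous and strictly decreasing in $k$, and it tends to $0$ as $k\to\infty$. The function $k_\lambda+\xi_0$ is positive in $B^\lambda$ and vanishes at some $\xi^*\in\pa B^\lambda$, so it is at most $|\xi-\xi^*|$. Since $B^\lambda$ contains a truncated open cone with vertex $\xi^*$, the integral diverges as $k\downarrow k_\lambda$. This gives $k(m)$, which is the critical point of the strictly convex function $f_m$.

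The field $x-ke_0$ has normal component $1$ on the free boundary of $B^\lambda+ke_0$ and $-\lambda$ on its flat face. Moreover
\[
\operatorname{div}\big(x_0^{1-N}(x-ke_0)\big)=x_0^{1-N}+(N-1)k\,x_0^{-N}.
\]
The divergence theorem gives $I_\lambda(m)=f_m(k(m))$. As a minimum of affine functions of $m$, $I_\lambda$ is concave. When $\lambda$ increases, $f_m$ decreases strictly and its domain does not shrink, so $I_\lambda(m)$ decreases strictly. Finally $m\,k(m)^N\to\mathcal L^N(B^\lambda)$ as $m\to0$, which gives \eqref{eq:small}.
\end{proof}

Let $\B$ be the open unit ball of $\R^{N+1}$. For $k\in\R$ and $\delta>0$ we define on $\B$
\[
\alpha(\xi):=\frac1{\pi\sqrt{1-|\xi|^2}},\qquad t(\xi):=\max\{k+\xi_0,\delta\},\qquad d\mu_{k,\delta}:=t^{-N}\alpha\,d\xi .
\]
A \emph{chord} is a nonempty intersection of $\B$ with a line. The integral of $\alpha$ along every chord equals $1$. For a unit vector $\nu$ we set $K(\nu):=\{\xi\in\overline\B:\xi\cdot\nu\ge\lambda\}$.

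\begin{lemma}\label{lem:caps}
Let $0<\delta<k-k_\lambda$ and $\nu\cdot e_0\le0$. Then
\[
\mu_{k,\delta}(K(\nu))\ge\int_{B^\lambda}(k+\xi_0)^{-N}d\xi,\qquad
\int_{K(\nu)}t\,d\mu_{k,\delta}\ge\int_{B^\lambda}(k+\xi_0)^{1-N}d\xi .
\]
In each inequality, equality holds if and only if $\nu\cdot e_0=0$.
\end{lemma}

\begin{proof}
On $K(e_1)$ we have $t=k+\xi_0>\delta$. Integrating first in $\xi_N$, we get equality for $\nu=e_1$.

If $\nu\ne e_1$, put $w=(\nu-e_1)/|\nu-e_1|$. The reflection $R\xi=\xi-2(\xi\cdot w)w$ preserves $\alpha\,d\xi$ and maps $K(\nu)\setminus K(e_1)$, which has positive measure, onto $K(e_1)\setminus K(\nu)$. On the former set $\xi\cdot w>0$. If $\nu\cdot e_0=0$, then $t(R\xi)=t(\xi)$. If $\nu\cdot e_0<0$, then $(R\xi)_0>\xi_0$ and $t(R\xi)>\delta$ on that set, so $t(R\xi)>t(\xi)$. The claims follow.
\end{proof}

\subsection{A hyperbolic Wulff inequality}

We write $h_K(v):=\max_{\xi\in K}\xi\cdot v$. Given $k\in\R$ and $\eta\ge0$, we call a chord \emph{$\eta$-admissible} if its length is at most $\eta$, or if $k+\xi_0\ge-\eta$ at all of its points.

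\begin{proposition}\label{prop:wulff}
Let $\sigma\in\{0,1\}$, let $F\subset M_\sigma$ be a bounded set of finite perimeter, and let $K\subset\overline\B$ be a compact convex set with $\mu_{k,\delta}(K)=|F|>0$. Assume that every chord which meets $K$ and is parallel to $\n(x)$ for some $x\in F$ is $\eta$-admissible. Then
\begin{equation}\label{eq:wulff}
\int_{\pa^*F}h_K(\nu_F)\,d\A\ge\big((N-1)k-\eta\big)|F|+\int_Kt\,d\mu_{k,\delta}.
\end{equation}
\end{proposition}

\begin{proof}
We write $\mu$ for the restriction of $\mu_{k,\delta}$ to $K$, and $\widehat M$ for the hyperplane or sphere containing $M_\sigma$.

\smallskip\noindent\emph{Step 1: the potential.}
The measure $\mu$ is absolutely continuous. By the theorem of Brenier and McCann \cite{Brenier,McCann} there is a convex function $\psi:\R^{N+1}\to\R$ whose gradient pushes $\mu$ forward to the restriction of $dV$ to $F$. Set
\[
u(x):=\max_{\xi\in K}\big(\xi\cdot x-\psi(\xi)\big),\qquad x\in\widehat M .
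\]
This function is Lipschitz and semiconvex. Where it is differentiable, $p:=\nabla u$ is the tangential part of a maximizing $\xi$. Hence
\begin{equation}\label{eq:support}
p(x)\cdot v\le h_K(v)\qquad\text{for all }v\in T_x\widehat M.
\end{equation}
By Alexandrov's theorem \cite[Theorem 14.1]{Villani}, at almost every $x$ the function $u$ has a second order expansion with Hessian $A(x)$, and $p$ is differentiable on its domain with covariant derivative $A(x)$. Moreover $\Delta u\ge\tr A$ as measures. Let $F'\subset F$ be a Borel set of full measure consisting of such points, and define
\[
\Psi(x,y):=p(x)+y\,\n(x),\qquad
Z:=\{(x,y)\in F'\times\R:\ \Psi(x,y)\in K\cap\B,\ A(x)+\sigma y\,\mathrm{Id}\ge0\}.
\]
For $\mu$-almost every $\xi$ the point $x=\nabla\psi(\xi)$ lies in $F'$, and it minimizes $x'\mapsto u(x')-\xi\cdot x'$ on $\widehat M$. With $y=\xi\cdot\n(x)$, the first and second order conditions for this minimum say that $\Psi(x,y)=\xi$ and $(x,y)\in Z$. Let $\gamma$ be the image of $\mu$ under the map $\xi\mapsto(x,y)$.

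\smallskip\noindent\emph{Step 2: the Jacobian.}
By \eqref{eq:n} the Jacobian of $\Psi$ on $Z$ is $\det(A+\sigma y\,\mathrm{Id})$. By the arithmetic-geometric mean inequality it is at most $(\tau/x_0)^N$, where
\[
\tau(x,y):=x_0\Big(\frac{\tr A(x)}N+\sigma y\Big),
\]
and $\tau\ge0$ on $Z$. The set $F'$ is a countable union of measurable sets on which $p$ is Lipschitz, so the area formula applies to $\Psi$, see \cite[3.1.8 and 3.2.5]{Federer}. From now on $\alpha$ and $t$ are evaluated at $\Psi(x,y)$. For every Borel set $Z'\subset Z$ we obtain
\[
\gamma(Z')\le\mu(\Psi(Z'))\le\int_{Z'}\alpha\,(\tau/t)^N\,dy\,dV .
\]
Hence $d\gamma=w\,dy\,dV$ for a function $w\ge0$ which vanishes outside $Z$ and satisfies
\begin{equation}\label{eq:w}
w\le\alpha\,(\tau/t)^N\ \text{ on }Z,\qquad\int w(x,y)\,dy=1\ \text{ for a.e. }x\in F .
\end{equation}

\smallskip\noindent\emph{Step 3: the estimate on one chord.}
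Fix $x\in F'$ for which \eqref{eq:w} holds. The points $\Psi(x,y)$ with $y^2<1-|p(x)|^2$ form a chord which meets $K$, and which is therefore $\eta$-admissible. In this step all integrals are taken in $y$ over this chord. By \eqref{eq:n} we have $k+\Psi\cdot e_0=k+p_0+\sigma x_0y$, where $p_0=p\cdot e_0$. Thus
\[
\eps:=\tau-(k+\Psi\cdot e_0)=\frac{x_0\tr A}N-k-p_0
\]
does not depend on $y$, and $\tau\le t+\eps$. If $\eps$ were negative, \eqref{eq:w} would give $w<\alpha$ on the chord, contradicting $\int w=\int\alpha=1$. So $\eps\ge0$.

We claim that $\tau\ge-\eta$ on the whole chord. If $k+\xi_0\ge-\eta$ there, this follows from $\eps\ge0$. If the chord has length at most $\eta$, it holds because $\tau$ is $1$-Lipschitz in $y$ and is nonnegative where $w>0$.

Where $w>0$, \eqref{eq:w} and Young's inequality give
\[
Ntw\le N\tau\,\alpha^{1/N}w^{(N-1)/N}\le\tau\alpha+(N-1)(t+\eps)w .
\]
We integrate this over $\{w>0\}$ and use $\tau\ge-\eta$ on the rest of the chord. The result is
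\[
\int tw\le\int\tau\alpha+\eta+(N-1)\eps .
\]
Since $\alpha$ is even in $y$, we have $\int\tau\alpha=x_0\tr A/N$. Inserting the value of $\eps$ we arrive at
\begin{equation}\label{eq:pointwise}
x_0\tr A-(N-1)p_0\ge(N-1)k-\eta+\int tw .
\end{equation}

\smallskip\noindent\emph{Step 4: integration.}
Let $u_j$ be the average of $u\circ R$ against a smooth probability density which concentrates at the identity as $j\to\infty$. Here $R$ ranges over the translations of $\widehat M$ if $\sigma=0$ and over its rotations if $\sigma=1$. Then $u_j$ is smooth and $\nabla u_j\to p$ in $L^1_{\rm loc}$. Also, $\Delta u_j$ is bounded below by the corresponding average of $\tr A$, which converges to $\tr A$ in $L^1_{\rm loc}$. By \eqref{eq:support}, $\nabla u_j\cdot v\le h_K(v)+o(1)$ uniformly over unit tangent vectors $v$. The divergence theorem gives
\[
\int_{\pa^*F}\nabla u_j\cdot\nu_F\,d\A=\int_F\big(x_0\Delta u_j-(N-1)\nabla u_j\cdot e_0\big)\,dV .
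\]
Letting $j\to\infty$ and using \eqref{eq:pointwise} we obtain \eqref{eq:wulff}, because $\iint tw\,dy\,dV=\int t\,d\mu$.
\end{proof}

\section{The main geometric estimate}\label{sec:geo}

In this section we work in $M_1$. Let $E$ be a bounded set of finite perimeter and let $E^{(1)}$ be its set of points of density one. A \emph{polytope transversal to $E$} is a set
\[
P=\bigcap_{i=1}^l\{z\cdot a_i\le b_i\},
\]
where the unit vectors $a_i$ are distinct, $b_i>0$, and $\A(\pa^*E\cap\{z\cdot a_i=b_i\})=0$. Its $i$-th \emph{facet} is $P\cap\{z\cdot a_i=b_i\}$. We denote by $G_i$ the area of the part of this facet contained in $E^{(1)}$. The order of the facets is arbitrary, and we use this freedom in the equality case.

\begin{theorem}\label{thm:geo}
Let $P$ be transversal to $E$, with $v:=|E\setminus P|>0$. For all $\eta\in(0,1]$ and $\delta_0>0$ there exist $k\ge k(v)$, $\delta\in(0,\delta_0]$ and $\bar s_1,\dots,\bar s_l\ge\lambda$ such that
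\begin{equation}\label{eq:geo1}
\A(\pa^*E\setminus P)-\sum_{i=1}^l\bar s_iG_i\ge f_v(k)-\eta v
\end{equation}
and, for every $i$,
\begin{equation}\label{eq:geo2}
\mu_{k,\delta}\big(\{\xi\cdot\nu(a_i,b_i)>\bar s_i\}\big)\le\Big|E\cap\bigcup_{i'\le i}\{z\cdot a_{i'}>b_{i'}\}\Big| .
\end{equation}
\end{theorem}

\begin{proof}
Put $\rho=\eta^2/8$ and fix $\delta\le\delta_0$ so small that
\begin{equation}\label{eq:delta}
\delta<k(v)-k_\lambda,\qquad \pi^{-1}\delta^{-N}(\rho/4)^{N+1}\mathcal L^{N+1}(\B)>v .
\end{equation}
We write $\mu_k=\mu_{k,\delta}$.

\smallskip\noindent\emph{Step 1: cutting the drop.}
For each $i$ choose a finite decreasing list of levels $b$ ending with $b_i$. We require that $E\subset\{z\cdot a_i\le b\}$ for the first level, that consecutive levels differ by at most $\rho/4$, and that $\A(\pa^*E\cap\{z\cdot a_i=b\})=0$ for every level. The last condition excludes only countably many values of $b$.

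List the vectors $\nu(a_1,b)$ in this order, then the vectors $\nu(a_2,b)$, and so on. Call the resulting list $\nu_1,\dots,\nu_q$. The great spheres $\{x\cdot\nu_j=0\}$ are distinct. Define
\[
Q_j:=\{x\in M_1:\ x\cdot\nu_j>0,\ x\cdot\nu_{j'}<0\text{ for }j'<j\},\qquad E_j:=E\cap Q_j .
\]
Up to null sets, the $E_j$ form a partition of $E\setminus P$. By \eqref{eq:nu} and the spacing of the levels,
\begin{equation}\label{eq:thin}
0<x\cdot\nu_j\le\rho/4\qquad\text{for all }x\in E_j .
\end{equation}

\smallskip\noindent\emph{Step 2: cutting the ball.}
The function $k\mapsto\mu_k(\B)$ is continuous and tends to $0$ as $k\to\infty$. By Lemma~\ref{lem:caps} it exceeds $v$ at $k(v)$. Let $\bar k>k(v)$ be the first point where it equals $v$.

For $k\in[k(v),\bar k)$ set $L_0=\overline\B$ and proceed by induction on $j$. If $|E_j|=0$, put $s_j=1$, $K_j=\emptyset$ and $L_j=L_{j-1}$. Otherwise put
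\[
K_j:=L_{j-1}\cap\{\xi\cdot\nu_j\ge s_j\},\qquad L_j:=L_{j-1}\cap\{\xi\cdot\nu_j\le s_j\},
\]
where $s_j$ is chosen so that $\mu_k(K_j)=|E_j|$. Here $L_{j-1}$ is convex, $\mu_k$ has positive density, and $0<|E_j|<\mu_k(L_{j-1})$. So $s_j$ exists and is unique, and by induction it depends continuously on $k$. By construction,
\begin{equation}\label{eq:cover}
\B\cap\{\xi\cdot\nu_j>s_j\}\subset K_1\cup\dots\cup K_j,\qquad
\mu_k(K_1\cup\dots\cup K_j)=\sum_{j'\le j}|E_{j'}|\le v .
\end{equation}

For $k=k(v)$, Lemma~\ref{lem:caps} gives $\mu_k(K(\nu_j))\ge v$. Hence \eqref{eq:cover} forces $s_j\ge\lambda$ for all $j$. There are now two cases.
\begin{itemize}
\item If $\min_js_j=\lambda$ for some $k\in[k(v),\bar k)$, we fix this $k$.
\item Otherwise $\min_js_j>\lambda$ on the whole interval. We then take $k=\bar k$ and let $(s_j)_j$ be a limit point of the thresholds as $k\uparrow\bar k$. The identities $\mu_k(K_j)=|E_j|$ and \eqref{eq:cover} persist, and the $K_j$ cover almost all of $\B$.
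\end{itemize}
In both cases all $s_j$ are at least $\lambda$, and $\bigcup_jK_j$ contains one of the caps $K(\nu_j)$ up to a null set. By Lemma~\ref{lem:caps},
\begin{equation}\label{eq:energy}
\sum_j\int_{K_j}t\,d\mu_k\ge\int_{B^\lambda}(k+\xi_0)^{1-N}d\xi .
\end{equation}
We set $\bar s_i=s_j$ when $\nu_j=\nu(a_i,b_i)$. Then \eqref{eq:geo2} follows from \eqref{eq:cover}.

\smallskip\noindent\emph{Step 3: the chords are admissible.}
Suppose that a chord meets $K_j$, is parallel to some $x\in E_j$, and is not $\eta$-admissible. Then it contains a segment of length $\eta$ with a point where $k+\xi_0<-\eta$. The midpoint $\zeta$ of this segment satisfies $k+\zeta_0<-\eta/2$ and $|\zeta|^2\le1-\eta^2/4$. So the ball of radius $\rho$ about $\zeta$ lies in $\B$, and $t=\delta$ on it.

By \eqref{eq:thin} we have $\zeta\cdot\nu_j\ge s_j-\rho/2$. The open ball of radius $\rho/4$ about $\zeta+\frac34\rho\,\nu_j$ is therefore contained in $\{t=\delta\}\cap\{\xi\cdot\nu_j>s_j\}$. By \eqref{eq:delta} its measure exceeds $v$, which contradicts \eqref{eq:cover}.

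Thus Proposition~\ref{prop:wulff} applies to each pair $(E_j,K_j)$ with $|E_j|>0$. Summing over these $j$ and using \eqref{eq:energy}, we get
\begin{equation}\label{eq:sum}
\sum_j\int_{\pa^*E_j}h_{K_j}(\nu_{E_j})\,d\A\ge f_v(k)-\eta v .
\end{equation}

\smallskip\noindent\emph{Step 4: cancellation on the cuts.}
Up to $\A$-null sets, $\pa^*E_j=(\pa^*E\cap Q_j)\cup(E^{(1)}\cap\pa Q_j)$, see \cite[Theorem 16.3]{Maggi}. Since $h_{K_j}\le1$ on unit vectors, the sets $\pa^*E\cap Q_j$ contribute at most $\A(\pa^*E\setminus P)$ to the left side of \eqref{eq:sum}.

Almost every remaining boundary point lies on exactly one sphere $\{x\cdot\nu_j=0\}$. Near such a point, the positive side of this sphere belongs to $Q_j$ and contributes $h_{K_j}(-\nu_j)\le-s_j$. The negative side belongs either to some $Q_{j'}$ with $j'>j$ or to $P$. In the first case $K_{j'}\subset L_j$, so this side contributes $h_{K_{j'}}(\nu_j)\le s_j$, and the sum of the two contributions is nonpositive. The second case occurs exactly on the facets of $P$, and $s_j=\bar s_i$ on the $i$-th facet. Hence \eqref{eq:sum} implies \eqref{eq:geo1}.
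\end{proof}

\section{The capillary isoperimetric inequality outside static convex sets}\label{sec:proof}

We need the following approximation lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:approx}
Let $\Co$ be a bounded static convex set with nonempty interior and let $E\subset\Hy^N\setminus\Co$ be a bounded set of finite perimeter. There are polytopes $P_n\supset\Co$, transversal to $E$ and converging to $\Co$ in the Hausdorff distance, such that the sets $\Gamma_n:=E^{(1)}\cap\pa P_n$ and $\Gamma:=\pa^*E\cap\Co$ satisfy:

{\rm(i)} $|E\setminus P_n|\to|E|$, $\ \A(\pa^*E\setminus P_n)\to\A(\pa^*E\setminus\Co)$, and $\A(\Gamma_n)\to\A(\Gamma)$;

{\rm(ii)} $\liminf_n\A(\Gamma_n\cap O)\ge\A(\Gamma\cap O)$ for every open set $O$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We denote by $D_R$ the closed geodesic ball of radius $R$ about $o$.

\smallskip\noindent\emph{Step 1: the inequality.}
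Suppose first that $E$ is bounded. Replacing $\Co$ by $\Co\cap D_R$ with $R$ large does not change the energy, so we may assume that $\Co$ is bounded. Let $P_n$ be given by Lemma~\ref{lem:approx} and put $v_n=|E\setminus P_n|$. We apply Theorem~\ref{thm:geo} to $P_n$ with $\eta=1/n$ and $\delta_0:=(k(m)-k_\lambda)/2$, and add an index $n$ to the quantities appearing there. Then \eqref{eq:geo1} reads
\begin{equation}\label{eq:deficit}
\begin{split}
\sum_i(\bar s_{n,i}-\lambda)G_{n,i}&+\big(f_{v_n}(k_n)-I_\lambda(v_n)\big)\\
&\le\A(\pa^*E\setminus P_n)-\lambda\A(\Gamma_n)-I_\lambda(v_n)+\frac{v_n}n .
\end{split}
\end{equation}
All terms on the left are nonnegative, and the right side tends to $\J(E)-I_\lambda(m)$. This proves \eqref{eq:main} for bounded sets.

For general $E$, the coarea formula gives radii $R\to\infty$ along which $\A(E^{(1)}\cap\pa D_R)\to0$ and $\J(E\cap D_R)\to\J(E)$. The inequality follows by the continuity of $I_\lambda$.

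\smallskip\noindent\emph{Step 2: first consequences of equality.}
Assume from now on that $\J(E)=I_\lambda(m)$. Then $\A(\Gamma)>0$, where $\Gamma=\pa^*E\cap\Co$. Otherwise, for $\lambda'\in(-1,\lambda)$, we would have $\J(E)=J_{\lambda',\Co}(E)\ge I_{\lambda'}(m)>I_\lambda(m)$.

Next we show that $E$ is essentially bounded. Suppose that $g(R):=|E\setminus D_R|$ is positive for all $R$. Applying \eqref{eq:main} to $E\cap D_R$ and to $E\setminus D_R$, we get for almost every large $R$
\[
I_\lambda(m-g(R))+I_\lambda(g(R))\le I_\lambda(m)-2g'(R).
\]
Since $I_\lambda$ is Lipschitz near $m$, \eqref{eq:small} gives $-g'\ge c\,g^{(N-1)/N}$ for large $R$, with $c>0$. Then $g$ vanishes at a finite radius, a contradiction. So we may assume that $E$ and $\Co$ are bounded.

The left side of \eqref{eq:deficit} now tends to $0$, however the facets are ordered. We have $k_n\ge k(v_n)\to k(m)$, and $k_n$ is bounded because $f_v(k)\ge(N-1)kv$. Every limit point of $k_n$ minimizes $f_m$, so $k_n\to k(m)$.

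\smallskip\noindent\emph{Step 3: the drop rests on a hyperplane.}
Choose $\bar x\in\Gamma$ such that $\A(\Gamma\cap O)>0$ for every neighborhood $O$ of $\bar x$, and such that $z(\Co)$ has a unique supporting half-space $\{z\cdot a\le b\}$ at $z(\bar x)$. Almost every point of $\Gamma$ has both properties. Since $o\in\Co$, we have $b\ge0$.

Fix a small open ball $O$ about $\bar x$, and order the facets of each $P_n$ so that those meeting $O$ come first. By Lemma~\ref{lem:approx}(ii), the sum of $G_{n,i}$ over these facets is bounded away from zero for large $n$. By \eqref{eq:deficit}, one of them, with index $i_n$, satisfies $\bar s_{n,i_n}\to\lambda$.

Now let $O$ shrink to $\bar x$ and pass to a diagonal subsequence, along which still $k_n\to k(m)$ and $\bar s_{n,i_n}\to\lambda$. Because the supporting half-space is unique, the parameters $(a_i,b_i)$ of the facets placed first converge uniformly to $(a,b)$. Since $\mu_{k,\delta}\ge\mu_{k,\delta_0}$ for $\delta\le\delta_0$, the limit of \eqref{eq:geo2} with $i=i_n$ gives
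\[
\mu_{k(m),\delta_0}\big(K(\nu(a,b))\big)\le|E\cap\{z\cdot a>b\}|\le m .
\]
By Lemma~\ref{lem:caps} the left side is at least $m$, with equality only if $b=0$. Therefore $b=0$ and $E\subset\{z\cdot a>0\}$ up to a null set.

The set $\mathbf H':=\{z\cdot a\le0\}$ is a hyperbolic half-space containing $\Co$, and
\[
\J(E)=J_{\lambda,\mathbf H'}(E)+(1+\lambda)\,\A\big((\pa^*E\cap\pa\mathbf H')\setminus\Co\big).
\]
Applying \eqref{eq:main} to $\mathbf H'$ we find that $J_{\lambda,\mathbf H'}(E)=I_\lambda(m)$, and that $\pa^*E\cap\pa\mathbf H'=\Gamma$ up to an $\A$-null set. It remains to show that $E$ is a cap.

\smallskip\noindent\emph{Step 4: equality on a hyperplane.}
We pass to the model $M_0\subset\R^N$, with $\mathbf H'=\{x_1\le0\}$. Let $\Sigma=\pa^*E\cap\{x_1>0\}$, $k=k(m)$ and $\mu=\mu_{k,\delta_0}$, so that $\mu(K(e_1))=m$.

Take a Euclidean hyperplane $\{x\cdot e=d\}$ of $\R^N$, with $|e|=1$, which meets $\pa^*E$ in an $\A$-null set and cuts $E$ into two parts $E^\pm=E\cap\{\pm(x\cdot e-d)>0\}$ of positive volume. Choose $s$ so that $K^\pm:=K(e_1)\cap\{\pm(\xi\cdot e-s)\ge0\}$ have $\mu$-measure $|E^\pm|$. On a chord parallel to $e_N$ which meets $K(e_1)$, the function $k+\xi_0$ is a positive constant. Hence Proposition~\ref{prop:wulff} applies to $(E^\pm,K^\pm)$ with $\sigma=0$ and $\eta=0$.

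We add the two inequalities. On the cut we use $h_{K^+}(-e)+h_{K^-}(e)\le0$, and on $\Gamma$ we use $h_{K^\pm}(-e_1)\le-\lambda$. This gives
\[
I_\lambda(m)\le\int_{\Sigma\cap\{x\cdot e>d\}}h_{K^+}(\nu_E)\,d\A+\int_{\Sigma\cap\{x\cdot e<d\}}h_{K^-}(\nu_E)\,d\A-\lambda\A(\Gamma).
\]
Since $I_\lambda(m)=\A(\Sigma)-\lambda\A(\Gamma)$, both integrands equal $1$ almost everywhere. In other words, $\nu_E\in K^\pm$ almost everywhere on the corresponding part of $\Sigma$.

We use this for a countable dense family of hyperplanes. It yields a set $\Sigma'\subset\Sigma$ of full measure such that, for $x,x'\in\Sigma'$ and every $e$,
\[
(x-x')\cdot e>0\quad\Longrightarrow\quad\big(\nu_E(x)-\nu_E(x')\big)\cdot e\ge0 .
\]
Thus $\nu_E(x)-\nu_E(x')=c(x,x')\,(x-x')$ with $c(x,x')\ge0$. For three points not on a line the three coefficients coincide. The set $\Sigma'$ is not contained in a line, since $E$ is bounded and has positive volume. It follows that $c$ is a constant.

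If $c=0$, then $\nu_E$ is constant on $\Sigma'$, and it equals $e_1$ because $\int_{\pa^*E}\nu_E\,d\Ha^{N-1}=0$. The characteristic function of $E$ is then independent of $x_0$, which is impossible. So $c>0$, and $\Sigma'$ lies on the boundary of a Euclidean ball $B'$ of radius $1/c$. The characteristic function of $E$ is constant on each of the connected open sets $\{x_1>0\}\cap B'$ and $\{x_1>0\}\setminus\overline{B'}$ of $\R^N$. Hence $E=B'\cap\{x_1>0\}$.

The ball crosses the wall because $\A(\Gamma)>0$. Since $E$ minimizes $J_{\lambda,\mathbf H'}$ at its volume, Young's law shows that the contact angle is $\arccos\lambda$. A dilation and a horizontal translation, both isometries of $M_0$, then take $E$ to $B^\lambda[m]$. By Step 3 the flat face of $E$ lies in $\pa\Co$.

Conversely, let $E\subset\Hy^N\setminus\Co$ be such a cap. By convexity, the hyperplane of its flat face separates $\Co$ from $E$. So the wetted region is exactly the flat face, and equality holds in \eqref{eq:main}.
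\end{proof}

\begin{remark}\label{rem:eucl}\rm
Let $C\subset\R^N$ be any closed convex set with nonempty interior, translated so that $0\in C$. Let $F\subset\R^N\setminus C$ be a bounded set of finite perimeter. For every $\eps>0$ the set $z^{-1}(\eps C)$ is static convex, and in the chart $z$ the hyperbolic metric is $|dz|^2-(z\cdot dz)^2/(1+|z|^2)$. Apply \eqref{eq:main} to $z^{-1}(\eps F)$, divide by $\eps^{N-1}$ and let $\eps\to0$. By \eqref{eq:small} the limit is \eqref{eq:eucl}. Unbounded sets follow by truncation.
\end{remark}

\begin{remark}\label{rem:open}\rm
Static convexity is used in two places. The supporting hypersurfaces $\{z\cdot a=b\}$ have a constant normal in $M_1$, which gives the cancellation in Step 4 of the proof of Theorem~\ref{thm:geo}. The condition $o\in\Co$ gives the sign of $\nu\cdot e_0$ required in Lemma~\ref{lem:caps}. A hyperbolic hyperplane which misses $o$ lies on a small sphere of $M_1$, and its normal is not constant. For this reason the proof does not cover, for example, compact hyperbolic polytopes. We do not know whether \eqref{eq:main} holds for them at all contact angles.
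\end{remark}

\section{Appendix}

\begin{proof}[\bf Proof of Lemma~\ref{lem:approx}]
Approximate the convex body $z(\Co)$ in the Hausdorff distance by convex polytopes which contain it in their interior. Since $0\in z(\Co)$, all their offsets $b_i$ are positive. After increasing the $b_i$ slightly, we obtain polytopes $P_n$ transversal to $E$. The first two limits in (i) follow by dominated convergence.

The Euclidean perimeters of $z(P_n)$ converge to that of $z(\Co)$. In the chart $z$, hyperbolic area is the integral of a continuous function of the point and the normal. Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} therefore gives $\A(\pa P_n)\to\A(\pa\Co)$.

The perimeter of $E\setminus P_n$ in an open set $O$ is $\A((\pa^*E\setminus P_n)\cap O)+\A(\Gamma_n\cap O)$, and $E\setminus P_n\to E$ in $L^1$. Lower semicontinuity of the perimeter gives (ii). In particular $\liminf_n\A(\Gamma_n)\ge\A(\Gamma)$.

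Similarly $E\cup P_n\to E\cup\Co$ in $L^1$, and lower semicontinuity gives
\[
\A(\pa^*E\setminus\Co)+\A(\pa\Co)-\A(\Gamma)\le\liminf_n\big(\A(\pa^*E\setminus P_n)+\A(\pa P_n)-\A(\Gamma_n)\big).
\]
Hence $\limsup_n\A(\Gamma_n)\le\A(\Gamma)$, which completes the proof of (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} {\sc L.~Ambrosio, N.~Fusco, and D.~Pallara}, {\em Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Bre} {\sc S.~Brendle}, {\em The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc., 34 (2021), pp.~595--603.

\bibitem{BE} {\sc S.~Brendle and M.~Eichmair}, {\em Proof of the Michael--Simon--Sobolev inequality using optimal transport}, J. Reine Angew. Math., 804 (2023), pp.~1--10.

\bibitem{BW} {\sc S.~Brendle and M.-T.~Wang}, {\em A Gibbons--Penrose inequality for surfaces in Schwarzschild spacetime}, Comm. Math. Phys., 330 (2014), pp.~33--43.

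\bibitem{Brenier} {\sc Y.~Brenier}, {\em Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math., 44 (1991), pp.~375--417.

\bibitem{CQZ} {\sc L.~Carrero, A.~Quaas, and A.~Zuniga}, {\em Sharp planar anisotropic capillarity outside convex obstacles and two-point rigidity of transported boundary images}, arXiv:2610.37440, 2026.

\bibitem{Cas} {\sc P.~Castillon}, {\em Submanifolds, isoperimetric inequalities and optimal transportation}, J. Funct. Anal., 259 (2010), pp.~79--103.

\bibitem{CL} {\sc L.~Chen and J.~Lan}, {\em Sharp capillary Sobolev inequality and Moser--Trudinger inequality outside convex domain}, arXiv:2603.22052, 2026.

\bibitem{CGW} {\sc S.~Chen, M.~Ghomi, and P.~Wang}, {\em The isoperimetric inequality and CMC hypersurfaces in Cartan--Hadamard manifolds}, arXiv:2609.20517, 2026.

\bibitem{Choe} {\sc J.~Choe}, {\em The double cover relative to a convex domain and the relative isoperimetric inequality}, J. Aust. Math. Soc., 80 (2006), pp.~375--382.

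\bibitem{CGR} {\sc J.~Choe, M.~Ghomi, and M.~Ritor\'e}, {\em The relative isoperimetric inequality outside convex domains in $\mathbf R^n$}, Calc. Var. Partial Differential Equations, 29 (2007), pp.~421--429.

\bibitem{CR} {\sc J.~Choe and M.~Ritor\'e}, {\em The relative isoperimetric inequality in Cartan--Hadamard 3-manifolds}, J. Reine Angew. Math., 605 (2007), pp.~179--191.

\bibitem{Federer} {\sc H.~Federer}, {\em Geometric measure theory}, Springer, 1969.

\bibitem{FJMP} {\sc N.~Fusco, V.~Julin, M.~Morini, and A.~Pratelli}, {\em The isoperimetric inequality for the capillary energy outside convex sets}, arXiv:2509.10200, 2025.

\bibitem{HO} {\sc H.~Hadwiger and D.~Ohmann}, {\em Brunn-Minkowskischer Satz und Isoperimetrie}, Math. Z., 66 (1956), pp.~1--8.

\bibitem{HL} {\sc Y.~Hu and H.~Li}, {\em Geometric inequalities for static convex domains in hyperbolic space}, Trans. Amer. Math. Soc., 375 (2022), pp.~5587--5615.

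\bibitem{Maggi} {\sc F.~Maggi}, {\em Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{McCann} {\sc R.~J. McCann}, {\em Existence and uniqueness of monotone measure-preserving maps}, Duke Math. J., 80 (1995), pp.~309--323.

\bibitem{MS} {\sc V.~D. Milman and G.~Schechtman}, {\em Asymptotic theory of finite dimensional normed spaces}, with an appendix by M.~Gromov, Lecture Notes in Math. 1200, Springer, 1986.

\bibitem{OAI} {\sc OpenAI}, {\em Generalized Cartan--Hadamard isoperimetry and Euclidean equality rigidity}, preprint, github.com/openai/math, 2026.

\bibitem{Villani} {\sc C.~Villani}, {\em Optimal transport. Old and new}, Springer, 2009.

\bibitem{Aniso} {\em The isoperimetric inequality for anisotropic capillarity outside convex sets}, arXiv:2612.14760, 2026.

\end{thebibliography}
\end{document}
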